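\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\B{\mathcal B}
\def\d{\mathrm d}\def\e{\mathrm e}\def\i{\mathrm i}
\def\<{\langle}\def\>{\rangle}\def\eps{\varepsilon}
\def\Lip{\operatorname{Lip}}\def\Re{\operatorname{Re}}\def\Ent{\operatorname{Ent}}

\title{\bf Derivative Formula and Harnack Inequality for SDEs with Singular L\'evy Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derivative formulae and Harnack inequalities are established for SDEs driven by L\'evy processes whose L\'evy measure may be singular, even discrete. For linear equations, necessary and sufficient conditions are found. For equations with Lipschitz coefficients, a lower bound on the mass of small jumps in cones yields $L^p$-gradient estimates and Harnack inequalities of optimal order, for every index $\alpha\in(0,2)$. As a byproduct, a question of Chen, Hao and Zhang on cylindrical stable noise is answered in the negative.
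\end{abstract}

\section{Introduction}

A derivative formula expresses $\nabla P_tf$ as the expectation of $f(X_t)$ times a random weight, so that moments of the weight give gradient estimates. A Harnack inequality compares the semigroup at two starting points, and thereby controls heat kernels and invariant measures. For diffusions these tools go back to \cite{Bi,EL} and \cite{W97,RW}. F.-Y. Wang \cite{W} obtained both for linear SDEs with pure jump noise by means of the Mecke formula. He assumed that the L\'evy measure dominates a weakly differentiable density, and observed that his gradient estimate is not sharp for stable noise.

Later derivative formulae cover nonlinear equations, but rely on a subordinate Brownian motion \cite{Z,WXZ} or on differentiable L\'evy densities \cite{KPP,HZ}. Uniform gradient estimates are known under conditions on the symbol of a L\'evy process \cite{SSW}, and under absolutely continuous lower bounds for multiplicative noise \cite{LW}. Chen, Hao and Zhang \cite{CHZ} proved them for multiplicative cylindrical $\alpha$-stable noise with $\alpha>1/2$, and asked whether this restriction can be dropped. Harnack inequalities have been derived from heat kernel bounds \cite{JW,LLW}, and by coupling for additive noise with a subordinate Brownian part \cite{WW,WZ}. The inequality with a power in \cite[Corollary 2.2]{WW} requires $\alpha>1$.

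In this paper no smoothness, absolute continuity or subordination is imposed on the noise. Let $L$ be a L\'evy process on $\R^d$ with L\'evy measure $\nu$ and $\E\e^{\i\<\xi,L_1\>}=\e^{-\psi(\xi)}$; drift and Gaussian parts are allowed. Consider
\begin{equation}\label{E}
\d X_t=b_t(X_t)\d t+\sigma_t(X_{t-})\d L_t,\qquad t\in[0,1],
\end{equation}
where $b,\sigma$ are measurable, $K$-Lipschitz in $x$, and $|b_t(0)|,\|\sigma_t(0)\|\le K$ for some $K\ge1$. Let $X^x_{s,t}$ be the solution starting from $x$ at time $s$, and let $P_{s,t}f(x)=\E f(X^x_{s,t})$ for $f\in\B_b$, the bounded Borel functions. Throughout, $0\le s<t\le1$ and $\tau=t-s$. The noise is \emph{additive} if $\sigma_t$ does not depend on $x$. The equation is \emph{linear} if moreover $b_t(x)=A_tx$. We use the following conditions.
\begin{itemize}
\item[(A)] The noise is additive, or $\nu$ has bounded support.
\item[(H)] $\|\sigma_t(x)\|,\|\sigma_t(x)^{-1}\|\le K$, and there are $\alpha\in(0,2)$ and $\kappa,\rho_0\in(0,1]$ such that the sets $V(\theta,\rho)=\{z:|z|\le\rho,\ \<z,\theta\>\ge\kappa\rho\}$ satisfy
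$$\max\{\nu(V(\theta,\rho)),\nu(V(-\theta,\rho))\}\ge\kappa\rho^{-\alpha},\qquad|\theta|=1,\ 0<\rho\le\rho_0.$$
\item[(H$^+$)] The same holds with $\min$ in place of $\max$.
\end{itemize}
The bound in (H) holds for all non-degenerate stable noises, for their truncations, and for discrete measures such as $\sum_{j\ge1}2^{j\alpha}\delta_{2^{-j}}$ on $\R$. For symmetric $\nu$, (H) and (H$^+$) coincide. Our results are as follows.
\begin{itemize}
\item For linear equations, a derivative formula whose weight has all moments holds on all time intervals \emph{if and only if} a Hartman--Wintner condition holds. The weight is explicit (Corollary \ref{C1}).
\item Under (A) and (H), the formula holds for \eqref{E}, and every moment of the weight has the optimal order $\tau^{-1/\alpha}$. Unbounded multiplicative jumps are allowed under a moment condition (Theorem \ref{T2}). Some such condition is necessary: the restriction $\alpha>1/2$ of \cite{CHZ} cannot be dropped when $d\ge3$ (Proposition \ref{P1}).
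\item Under (H$^+$), the log-Harnack inequality holds for \eqref{E}. For additive noise, the Harnack inequality holds with every power $p>1$ and for every $\alpha\in(0,2)$, with an exponent of optimal order (Theorem \ref{T3}).
\item For linear equations with two-sided pure jump noise, the Harnack inequality holds \emph{if and only if} the characteristic functions are integrable (Theorem \ref{T4}).
\end{itemize}

These results have limits. For nonlinear equations the weight is identified as the logarithmic derivative of the transition kernel, not by a pathwise expression, and we do not know whether a Hartman--Wintner condition suffices. For multiplicative noise we do not prove a Harnack inequality with a power. For their particular noises, \cite{WW,CHZ} allow rougher drifts and \cite{WXZ} needs no moment condition.

Section 2 contains three lemmas. They are applied to derivative formulae in Section 3 and to Harnack inequalities in Section 4.

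\section{Preliminaries}

Write $|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/|y-x|$ and $D_hf=f(\cdot+h)-f$. For random variables, $\|\cdot\|_q$ is the $L^q(\P)$-norm. Unless otherwise stated, $c,C>0$ depend only on $d,K$, the law of $L$, the constants in the hypotheses and the exponents involved.

\begin{lem}\label{L1}
Assume {\rm(A)}, and let $Z=X^{x+h}_{s,t}-X^x_{s,t}$. Then
\begin{equation}\label{flow}
\|Z\|_m\le\e^{C\tau}|h|\quad(m\ge2),\qquad\|Z-h\|_2\le C\sqrt\tau|h|.
\end{equation}
For additive noise, $|Z|\le\e^{K\tau}|h|$ and $|Z-h|\le C\tau|h|$ a.s. For bounded Lipschitz $f$ and $p>1$,
\begin{gather}
|\nabla P_{s,t}f|\le\e^{C\tau}(P_{s,t}|\nabla f|^p)^{1/p},\label{com}\\
\|D_hP_{s,t}f-P_{s,t}D_hf\|_\infty\le C\sqrt\tau\,|h|\Lip(f).\label{com2}
\end{gather}
For additive noise, \eqref{com} also holds for $p=1$, with $C=K$.
\end{lem}

\begin{proof}
The bounds on $Z$ are the standard consequences of It\^o's formula and Gronwall's lemma; for additive noise $Z$ solves an ordinary differential equation. They give \eqref{com2} directly. For \eqref{com}, write $|f(X^{x+h}_{s,t})-f(X^x_{s,t})|$ as $|Z|$ times a difference quotient and apply H\"older's inequality. Then let $h\to0$ along a subsequence for which $Z\to0$ a.s., and use Fatou's lemma for the bounded quotients.
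\end{proof}

The next lemma upgrades a uniform gradient bound to a pointwise one. For convolution operators on the line, a result of this kind is due to Bobkov \cite{Bo}, following \cite{BCG}. The proof below does not use convolution structure.

\begin{lem}\label{L2}
Let $p,B\ge1$, $\Gamma>0$ and $n>p$. Let $P_1,\dots,P_n$ be Markov operators such that $\Lip(P_kg)\le\Gamma$ for $0\le g\le1$, and $|\nabla P_kg|\le B(P_k|\nabla g|^p)^{1/p}$ for bounded Lipschitz $g$. Then for $0\le f\le1$ and $v_k=P_k\cdots P_1f$,
$$|\nabla v_n|\le\e B^n\Gamma\,v_n^{\frac1p-\frac1n}.$$
\end{lem}

\begin{proof}
Let $\gamma_1=1/p$ and $\gamma_{k+1}=\gamma_k/(p(1+\gamma_k))$, so that $\gamma_k\le1/k$. As $v_n\le1$, it suffices to show by induction that
$$|\nabla v_k|\le\e B^k\Gamma v_k^{1/p-\gamma_k}.$$
This holds for $k=1$. Assume it for $k$, and put $\gamma=\gamma_k$. For $a>0$ let
$$\chi(y)=\int_0^y\big(1-(z/a)^\gamma\big)^+\d z.$$
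Then $0\le\chi\le\frac{\gamma a}{1+\gamma}$ and $0\le1-\chi'(y)\le(y/a)^\gamma$. Hence
$$|\nabla(v_k-\chi(v_k))|\le\e B^k\Gamma a^{-\gamma}v_k^{1/p}.$$
Applying the first hypothesis to $\chi(v_k)$ and the second to $v_k-\chi(v_k)$, we get
$$|\nabla v_{k+1}|\le\Gamma\Big(\frac{\gamma a}{1+\gamma}+\e B^{k+1}a^{-\gamma}v_{k+1}^{1/p}\Big),\qquad a>0.$$
At each point, the infimum of the right side over $a$ is
$$\Gamma\big((1+\gamma)\e B^{k+1}v_{k+1}^{1/p}\big)^{1/(1+\gamma)}.$$
Since $(1+\gamma)\e\le\e^{1+\gamma}$ and $\frac1{p(1+\gamma)}=\frac1p-\gamma_{k+1}$, the induction is complete.
\end{proof}

The last lemma brings two solutions closer by inserting one jump. Inserting jumps in place of differentiating them is an idea of Picard \cite{Pi}, and the use of the Mecke formula \cite{M} as a change of measure follows \cite{W}.

\begin{lem}\label{L3}
Assume {\rm(A)} and {\rm(H)}. There exist $\eps_0,c_1\in(0,\frac12]$ with the following property. Let $r=|x-y|>0$, $0<\ell\le\eps_0(r\vee1)^{-2}$ and $s+\ell\le1$. Suppose that $r\le\eps_0$ or that {\rm(H$^+$)} holds. Put
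$$X=X^x_{s,s+\ell},\qquad Y=X^y_{s,s+\ell},\qquad a=\frac{(r\wedge1)^\alpha}{\kappa\ell}.$$
Then there are random vectors $X',Y'$, and random variables $R_X,R_Y$ with mean $1$ and variance at most $a$, such that
\begin{gather}
\|X'-Y'\|_2\le r-c_1(r\wedge1),\label{contr}\\
\E v(X')=\E[v(X)R_X],\qquad\E v(Y')=\E[v(Y)R_Y],\qquad v\in\B_b.\label{mecke}
\end{gather}
Under {\rm(H$^+$)}, $X'=X$ and $R_Y\ge0$. If moreover the noise is additive, then the bound \eqref{contr} holds for $|X'-Y'|$ a.s., and $\|R_Y\|_q\le(1+a)^{q-1}$ for $q>1$.
\end{lem}

\begin{proof}
For $u\in I:=(s,s+\ell]$ write $X_u=X^x_{s,u}$ and $Y_u=X^y_{s,u}$. Let
$$h=y-x,\quad\eta=\rho_0\wedge\frac\kappa{K^3},\quad\rho=\eta(r\wedge1),\quad S_u=\sigma_u(Y_{u-}),\quad\theta_u=-\frac{S_u^*h}{|S_u^*h|}.$$
For $z\in V(\pm\theta_u,\rho)$ we have
$$|h\pm S_uz|^2\le r^2-2\kappa\rho r/K+K^2\rho^2\le r^2-\kappa\rho r/K.$$
Therefore, with $c_1=\kappa\eta/(4K)$,
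\begin{equation}\label{geo}
|h\pm S_uz|\le r-2c_1(r\wedge1).
\end{equation}

Let $E_u$ be the event $\{\nu(V(\theta_u,\rho))\ge\kappa\rho^{-\alpha}\}$; under (H$^+$) it always occurs. Set $V_u=V(\theta_u,\rho)$ on $E_u$, and $V_u=V(-\theta_u,\rho)$ otherwise. The function
$$G(u,z)=\frac{1_{V_u}(z)}{\ell\,\nu(V_u)}$$
is predictable, $G\le a$, and $\int G(u,z)\nu(\d z)=1/\ell$.

Take $U$ uniform on $I$ and independent of $L$. Given $(L,U)$, draw $\zeta$ from $\nu$ conditioned on $V_U$. At time $U$, add the jump $\sigma_U(Y_U)\zeta$ to the second solution if $E_U$ occurs, and otherwise add $\sigma_U(X_U)\zeta$ to the first. Afterwards both follow \eqref{E} with the same $L$. Let $X',Y'$ be their positions at time $s+\ell$.

Just after the insertion, the difference of the two solutions is within
$$|Y_U-X_U-h|+K\rho|Y_U-X_U|1_{E_U^c}$$
of $h\pm S_U\zeta$. So \eqref{flow} and \eqref{geo} give
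$$\|X'-Y'\|_2\le\e^{C\ell}\big\{r-2c_1(r\wedge1)+C\sqrt\ell\,r+Cr^2\big\},$$
where the last term is absent under (H$^+$). Since $\sqrt\ell\,r\le\sqrt{\eps_0}(r\wedge1)$, \eqref{contr} follows for small $\eps_0$. For additive noise these bounds hold a.s.

Let $N$ be the jump measure of $L$ and $\tilde N$ its compensated version. By the strong Markov property at the jump times and the compensation formula,
\begin{multline*}
\E\Big[v(Y)\int_{I\times\R^d}1_{E_u}G\,\d N\Big]\\
=\E\int_I\int1_{E_u}P_{u,s+\ell}v(Y_{u-}+S_uz)G(u,z)\nu(\d z)\d u=\E[v(Y')1_{E_U}].
\end{multline*}
Also $\E[v(Y')1_{E_U^c}]=\E[v(Y)(1-\iint1_{E_u}G\,\d\nu\,\d u)]$. Adding the two identities gives \eqref{mecke} with $R_Y=1+\int1_{E_u}G\,\d\tilde N$. In the same way $R_X=1+\int1_{E_u^c}G\,\d\tilde N$. The variances are at most $\E\iint G^2\d\nu\,\d u\le a$.

Under (H$^+$), $R_Y=\int G\,\d N\ge0$. If the noise is additive, $G$ is deterministic, and the Mecke formula yields
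$$\E R_Y^q=\E\iint G\,(R_Y+G)^{q-1}\d\nu\,\d u\le(\|R_Y\|_q+a)^{q-1}.$$
As $1\le\|R_Y\|_q<\infty$, this implies $\|R_Y\|_q\le(1+a)^{q-1}$.
\end{proof}

\section{Derivative formula and gradient estimates}

We say that the \emph{derivative formula} holds on $[s,t]$ if $P_{s,t}\B_b\subset C^1$ and, for every $x$, there is an integrable random vector $M^x_{s,t}$, which is a function of $X^x_{s,t}$, such that
\begin{equation}\label{D}
\nabla P_{s,t}f(x)=\E\big[f(X^x_{s,t})M^x_{s,t}\big],\qquad f\in\B_b.
\end{equation}
Any other weight satisfying \eqref{D} has conditional expectation $M^x_{s,t}$ given $X^x_{s,t}$. Thus $M^x_{s,t}$ has the smallest moments among all weights. With $t_k=s+k\tau/n$, let
$$\Gamma_{s,t}=\sup_{0\le f\le1}\Lip(P_{s,t}f),\qquad\Gamma^{(n)}_{s,t}=\max_{1\le k\le n}\Gamma_{t_{k-1},t_k}.$$
The first theorem needs no non-degeneracy of $\sigma$ or $\nu$.

\begin{thm}\label{T1}
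Assume {\rm(A)}. The following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $\Gamma_{s,t}<\infty$ for all $s<t$.
\item[{\rm(ii)}] For all $s<t$ the derivative formula holds, and $\sup_x\|M^x_{s,t}\|_q<\infty$ for every $q\ge1$.
\end{itemize}
In this case $\|M^x_{s,t}\|_q\le C\Gamma^{(n)}_{s,t}$ for $n=\lceil2q+2\rceil$. For additive noise and every integer $n\ge q+1$,
\begin{equation}\label{two}
2\Gamma_{s,t}\le\sup_{x\in\R^d,\,|\theta|=1}\|\<M^x_{s,t},\theta\>\|_q\le9\e^{K\tau}\Gamma^{(n)}_{s,t}.
\end{equation}
\end{thm}

\begin{proof}
Applying \eqref{D} to $f-\frac12$ shows that (ii) implies (i) and gives the lower bound in \eqref{two}. Now assume (i).

(a) Let $f\in\B_b$ and $w=P_{s,t}f$. For $\ell\le\tau/2$ write $w=P_{s,s+\ell}v$ with $v=P_{s+\ell,t}f$. By \eqref{flow},
$$\Lip(v)\le C\Gamma_{(s+t)/2,t}\|f\|_\infty,$$
uniformly in $\ell$. By \eqref{com2},
$$|D_hw(x)-D_hw(y)|\le C\big(\Gamma_{s,s+\ell}|x-y|+\sqrt\ell\big)|h|\Lip(v).$$
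Since $\ell$ is arbitrary, the functions $D_hw/|h|$, $h\ne0$, are bounded and equicontinuous. By the Arzel\`a--Ascoli theorem the distributional gradient of $w$ is continuous. So $w\in C^1$.

(b) Apply Lemma \ref{L2} to the operators $P_{t_{k-1},t_k}$, using \eqref{com}. Take $p=n/(n-1)$ in general, and $p=1$ for additive noise. We obtain
\begin{equation}\label{set}
|\nabla P_{s,t}f|\le\Lambda(P_{s,t}f)^{1-1/j},\qquad0\le f\le1.
\end{equation}
Here $j=n/2$ and $\Lambda=C\Gamma^{(n)}_{s,t}$ in general, while $j=n$ and $\Lambda=\e^{1+K\tau}\Gamma^{(n)}_{s,t}$ for additive noise. In both cases $j\ge q+1$.

By \eqref{set}, the additive set function $E\mapsto\nabla P_{s,t}1_E(x)$ is countably additive and absolutely continuous w.r.t.\ the law of $X^x_{s,t}$. Its density, evaluated at $X^x_{s,t}$, is the weight $M^x_{s,t}$. Indeed, \eqref{D} extends from simple functions to $\B_b$ by uniform approximation.

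For $|\theta|=1$ let $m=\<M^x_{s,t},\theta\>$. Then \eqref{set} gives $\lambda\P(\pm m>\lambda)\le\Lambda\P(\pm m>\lambda)^{1-1/j}$, so that
\begin{equation}\label{tail}
\P(|m|>\lambda)\le2(\Lambda/\lambda)^j,\qquad\lambda>0.
\end{equation}
Hence $\E|m|^q\le\Lambda^q(1+\frac{2q}{j-q})\le(3\Lambda)^q$, which proves the remaining assertions.
\end{proof}

For a linear equation let $\partial_tT_{s,t}=A_tT_{s,t}$ with $T_{s,s}=I$. Then $X^x_{s,t}=T_{s,t}x+Y_{s,t}$, where
$$\E\e^{\i\<\xi,Y_{s,t}\>}=\e^{-\Psi_{s,t}(\xi)},\qquad\Psi_{s,t}(\xi)=\int_s^t\psi(\sigma_u^*T_{u,t}^*\xi)\d u.$$
The next result removes from \cite[Theorem 3.1]{W} both the density lower bound and the invertibility of $\sigma$. For L\'evy processes, the link between \eqref{HW} and integrability of the gradient of the density is due to Knopova and Schilling \cite{KS}.

\begin{cor}\label{C1}
For a linear equation, assertion {\rm(ii)} of Theorem \ref{T1} holds if and only if
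\begin{equation}\label{HW}
\lim_{|\xi|\to\infty}\frac{\Re\Psi_{s,t}(\xi)}{\log|\xi|}=\infty\qquad\text{for all }s<t.
\end{equation}
In this case
$$M^x_{s,t}=T_{s,t}^*\,\frac{\int_{\R^d}\i\xi\exp[-\i\<\xi,Y_{s,t}\>-\Psi_{s,t}(\xi)]\d\xi}{\int_{\R^d}\exp[-\i\<\xi,Y_{s,t}\>-\Psi_{s,t}(\xi)]\d\xi}.$$
\end{cor}

\begin{proof}
Testing with $f=\frac12(1+\cos\<\xi,\cdot\>)$ gives
\begin{equation}\label{test}
|T_{s,t}^*\xi|\,\e^{-\Re\Psi_{s,t}(\xi)}\le2\Gamma_{s,t}.
\end{equation}
Since $\Psi_{s,t}(\xi)=\sum_{k=1}^n\Psi_{t_{k-1},t_k}(T_{t_k,t}^*\xi)$, (i) implies $\Re\Psi_{s,t}(\xi)\ge n\log|\xi|-C_n$ for every $n$. This is \eqref{HW}.

Conversely, assume \eqref{HW}. Removing the jumps of $L$ larger than $1$ changes $\Psi_{s,t}$ by a bounded function. The new exponent $\Psi'$ is smooth, with polynomially bounded derivatives. So $\e^{-\Psi'}$ is a Schwartz function. Thus $Y_{s,t}$ has a density $\varrho\in C^1$ which is a mixture of translates of a Schwartz function, and $\nabla\varrho$ is integrable. This gives (i). Since $\nabla\varrho=0$ on $\{\varrho=0\}$, \eqref{D} holds with the weight $-T_{s,t}^*(\nabla\varrho/\varrho)(Y_{s,t})$. Fourier inversion gives the stated expression.
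\end{proof}

If the hypothesis of \cite[Theorem 3.1]{W} holds on every time interval, then (i) holds, so that case is included and the weight has all moments. There is also a version for a single interval. If $\Gamma^{(n)}_{s,t}<\infty$ for one $n\ge2$, then $\varrho$ is a convolution of densities of bounded variation, hence lies in $W^{1,1}$. The formula then holds, and \eqref{tail} gives the moments of order $q<n$. This range is exact for a Gamma process.

We now turn to nonlinear equations.

\begin{thm}\label{T2}
Assume {\rm(H)}.
\begin{itemize}
\item[{\rm(1)}] Under {\rm(A)}, the derivative formula holds, and for every $q\ge1$,
\begin{equation}\label{mom}
\|M^x_{s,t}\|_q\le C\tau^{-1/\alpha}.
\end{equation}
For additive noise, $\|M^x_{s,t}\|_q\le C(q/\tau)^{1/\alpha}$ with $C$ independent of $q$.
\item[{\rm(2)}] Instead of {\rm(A)}, let $\int_{|z|>1}|z|^\beta\nu(\d z)<\infty$ for some $\beta>0$ with $\alpha+\beta\ge1$. Then the derivative formula holds, and \eqref{mom} is valid for $1\le q\le\alpha+\beta$.
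\end{itemize}
For these $q$ and $p=q/(q-1)$, with the supremum norm when $q=1$,
\begin{equation}\label{grad}
|\nabla P_{s,t}f|\le C\tau^{-1/\alpha}(P_{s,t}|f|^p)^{1/p},\qquad f\in\B_b.
\end{equation}
\end{thm}

\begin{proof}
By H\"older's inequality, \eqref{mom} implies \eqref{grad}. For (1), Theorem \ref{T1} reduces the problem to proving $\Gamma_{s,t}\le C\tau^{-1/\alpha}$. We do this in (a)--(c), and prove (2) in (d).

(a) Let $\mathcal N$ be a H\"older or Lipschitz seminorm. Suppose that for some $k,\ell_0>0$ and $\vartheta<1$ we have the inequality of Doeblin--Fortet type
\begin{equation}\label{DF}
\mathcal N(P_{u,u+\ell}v)\le C\ell^{-k}\|v\|_\infty+\vartheta\mathcal N(v),\qquad\ell\le\ell_0,
\end{equation}
for all $u$ and all bounded Lipschitz $v$. We claim that
$$\mathcal N(P_{s,t}f)\le C\tau^{-k}\|f\|_\infty,\qquad f\in\B_b.$$
By the semigroup property we may assume $\tau\le\ell_0$. By approximating $f$ w.r.t.\ the laws of $X^x_{s,t}$ and $X^y_{s,t}$, we may assume that $f$ is Lipschitz. Then $\sup_u\mathcal N(P_{u,t}f)<\infty$ by \eqref{flow}. Choose $\lambda\in(0,1)$ with $\vartheta\lambda^{-k}<1$. Iterating \eqref{DF} over consecutive intervals of lengths $(1-\lambda)\lambda^j\tau$, $j\ge0$, gives the claim as the sum of a geometric series.

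(b) Let $\gamma=\alpha/2$, and let $[\cdot]_\gamma$ be the $\gamma$-H\"older seminorm. Take $\ell\le\eps_0^2$ and $r=|x-y|$. If $r^\alpha\le\ell$, then $r\le\eps_0$, and Lemma \ref{L3} gives
$$|P_{u,u+\ell}v(x)-P_{u,u+\ell}v(y)|\le Cr^\gamma\ell^{-1/2}\|v\|_\infty+(1-c_1)^\gamma r^\gamma[v]_\gamma.$$
If $r^\alpha>\ell$ this inequality is trivial. So (a) yields
\begin{equation}\label{hold}
[P_{s,t}f]_\gamma\le C\tau^{-1/2}\|f\|_\infty.
\end{equation}

(c) Let $w=P_{u,u+\ell}v$ and $\rho=\eps\ell^{1/\alpha}$. Apply \eqref{hold} to $D_hv$ and use \eqref{com2}. For $|x-y|\le\rho$ we get
$$|D_hw(x)-D_hw(y)|\le C(\eps^\gamma+\sqrt\ell)|h|\Lip(v)\le\tfrac12|h|\Lip(v),$$
once $\eps$ and $\ell$ are small. For $0<|h|\le\rho/2$ and $n=\lfloor\rho/|h|\rfloor$ we have
$$nD_hw(x)=w(x+nh)-w(x)-\sum_{j=0}^{n-1}\{D_hw(x+jh)-D_hw(x)\}.$$
Hence $\Lip(w)\le4\rho^{-1}\|v\|_\infty+\frac12\Lip(v)$. By (a), $\Gamma_{s,t}\le C\tau^{-1/\alpha}$.

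(d) Condition on the jumps of $L$ larger than $1$ in $(s,t)$. Let their times be $T_1<\dots<T_n$ and their sizes $z_1,\dots,z_n$. The conditional transition operator is
\begin{equation}\label{cond}
\bar P=P^0_{s,T_1}Q_1P^0_{T_1,T_2}\cdots Q_nP^0_{T_n,t},\qquad Q_ig(x)=g(x+\sigma_{T_i}(x)z_i).
\end{equation}
Here $P^0$ corresponds to the noise without large jumps, which satisfies (A) and (H). Note that $|\nabla Q_ig|\le(1+K|z_i|)Q_i|\nabla g|$.

Let $p=q/(q-1)$ if $q>1$, and $p=2$ if $q=1$. Apply \eqref{grad} for $P^0$ either on the first interval or on the longest one. Use \eqref{com} on the earlier intervals and Jensen's inequality on the later ones. This gives
$$|\nabla\bar Pf|\le C\tau^{-1/\alpha}\,\Xi\,(\bar P|f|^p)^{1/p},\qquad\Xi=\upsilon^{-1/\alpha}\wedge\Pi,$$
where
$$\upsilon=\frac{T_1-s}\tau\quad(\upsilon=1\text{ if }n=0),\qquad\Pi=(n+1)^{1/\alpha}\prod_{i=1}^n(1+K|z_i|).$$
Given $n$, the variable $\upsilon$ is independent of the $z_i$, and $\P(\upsilon<\eps\mid n)\le n\eps$ for $\eps\le1$. Since $q-\alpha\le\beta$,
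$$\E\Xi^q\le1+\E\int_1^\Pi qn\lambda^{q-\alpha-1}\d\lambda\le1+\frac q\beta\E[n\Pi^\beta]\le C.$$
Now $\bar Pf\in C^1$, so by dominated convergence $P_{s,t}f=\E\bar Pf\in C^1$ and
$$|\nabla P_{s,t}f|\le C\tau^{-1/\alpha}\E\big[\Xi(\bar P|f|^p)^{1/p}\big].$$
This shows that $E\mapsto\nabla P_{s,t}1_E(x)$ is a vector measure, absolutely continuous w.r.t.\ the law of $X^x_{s,t}$, and that \eqref{grad} holds. By duality its density satisfies \eqref{mom}.
\end{proof}

For any non-degenerate $\alpha$-stable noise, Theorem \ref{T2}(2) covers $1\le q<2\alpha$. For Lipschitz drifts it thus extends the gradient estimate of \cite{CHZ} to all spectral measures and to $L^p$-bounds. We next examine the sharpness of Theorem \ref{T2}. In the first two assertions below, $X^x_{0,t}=x+L_t$ and $L$ has no Gaussian part.

\begin{prp}\label{P1}
\begin{itemize}
\item[{\rm(1)}] Suppose that $\int(1\wedge\frac{|z|^2}{\rho^2})\nu(\d z)\le C\rho^{-\alpha}$ for $\rho\le1$. Then $\sup_{t\le1}t^{1/\alpha}\Gamma_{0,t}<\infty$ if and only if {\rm(H)} holds.
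\item[{\rm(2)}] If $d=1$ and $\nu(\d z)=z^{-1-\alpha}1_{\{z>0\}}\d z$, then $\|M^x_{0,t}\|_q\ge c(q/t)^{1/\alpha}$ for $q\ge2$, with $c$ independent of $q$.
\item[{\rm(3)}] Let $d\ge3$, $\alpha\le1/2$, and let $L$ be cylindrical $\alpha$-stable. There is a Lipschitz $\sigma$, with $\sigma$ and $\sigma^{-1}$ bounded, such that for $b=0$ and $f(x)=\cos x_3$ the function $P_{0,t}f$ is not Lipschitz for any $t\in(0,1]$.
\end{itemize}
\end{prp}

\begin{proof}
(1) Sufficiency is Theorem \ref{T2}. Conversely, \eqref{test} with $t$ a large multiple of $|\xi|^{-\alpha}$ gives $\Re\psi(\xi)\ge c|\xi|^\alpha$ for large $|\xi|$. Take $\xi=B\theta/\rho$ with $|\theta|=1$. Split $\int(1-\cos\<\xi,z\>)\nu(\d z)$ over $\{|z|>\rho\}$, over $V(\theta,\rho)\cup V(-\theta,\rho)$, and over the rest. On the last set the integrand is at most $B^2(\kappa^2\wedge|z|^2\rho^{-2})$. Hence
$$cB^\alpha\rho^{-\alpha}\le C\rho^{-\alpha}+2\nu\big(V(\theta,\rho)\cup V(-\theta,\rho)\big)+CB^2\kappa^{2-\alpha}\rho^{-\alpha}.$$
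Choosing $B$ large and then $\kappa$ small gives (H).

(2) Let $p=q/(q-1)$. Apply \eqref{D} to $f(y)=\e^{-\lambda y}\wedge k$ and let $k\to\infty$. Then
$$\lambda\E\e^{-\lambda L_t}\le\|M^x_{0,t}\|_q(\E\e^{-p\lambda L_t})^{1/p}.$$
Up to a linear term, $\log\E\e^{-\lambda L_t}$ is a multiple of $t\lambda^\alpha$, or of $t\lambda\log\lambda$ if $\alpha=1$. Hence $\|M^x_{0,t}\|_q\ge\lambda\e^{-Ct\lambda^\alpha/q}$. Take $\lambda=(q/t)^{1/\alpha}$.

(3) Let the coordinates $L^i$ be independent with exponent $|\xi|^\alpha$, and let $g(y)=y^+\wedge1$. Consider
$$\d X^3_t=\d L^3_t+g(X^1_{t-})\d L^2_t,\qquad\d X^i_t=\d L^i_t\quad(i\ne3).$$
Conditioning on $L^1$ gives
$$F(y):=P_{0,t}f(y,0,\dots,0)=\e^{-t}\,\E\exp\Big[-\int_0^tg^\alpha(y+L^1_u)\d u\Big].$$
The function $g^\alpha$ is nondecreasing with values in $[0,1]$. By Fatou's lemma and scaling,
$$\liminf_{y\downarrow0}\frac{F(0)-F(y)}y\ge\alpha\e^{-2t}\int_0^t\E\big[(L^1_u)^{\alpha-1};\,0<L^1_u<1\big]\d u\ge c\int_0^tu^{1-1/\alpha}\d u.$$
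The last integral is infinite because $\alpha\le1/2$.
\end{proof}

Assertion (3) answers the question in \cite[Remark 1.2(iii)]{CHZ}.

\section{Harnack inequality and applications}

\subsection{Harnack inequality}

For $x,y\in\R^d$ put $r=|x-y|$, $\lambda=r\tau^{-1/\alpha}$, and
$$\Phi(\tau,r)=\log^2(1+\lambda)+(r-1)^+\log(1+r/\tau).$$
Note that $\Phi\le2\lambda^2$. Below, $f\in\B_b$ is positive and bounded away from zero.

\begin{thm}\label{T3}
Assume {\rm(H$^+$)}.
\begin{itemize}
\item[{\rm(1)}] If the noise is additive, then for every $p>1$,
$$(P_{s,t}f(x))^p\le P_{s,t}f^p(y)\,\e^{C\Phi(\tau,r)}.$$
\item[{\rm(2)}] Under {\rm(A)},
$$P_{s,t}\log f(x)\le\log P_{s,t}f(y)+C\Phi(\tau,r).$$
\item[{\rm(3)}] Without {\rm(A)}, the inequality in {\rm(2)} holds with $\Phi+(\lambda\wedge1)^{\alpha/2}$ in place of $\Phi$.
\end{itemize}
\end{thm}

\begin{proof}
(a) We first construct a Lyapunov function. Let
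$$\omega(r)=(r\wedge1)^\alpha(r\vee1),\quad\delta(\tau,r)=\log\Big(1+\frac{\omega(r)}\tau\Big),\quad\phi(\tau,r)=\int_0^r\frac{\delta(\tau,z)}{z\wedge1}\d z.$$
Direct integration gives
\begin{equation}\label{phi}
\phi\le C(1+\lambda^2),\qquad\text{and}\qquad\phi\le C\Phi\quad\text{if }\lambda\ge1.
\end{equation}
Since $\delta(\tau,r)/(r(r\wedge1))$ decreases in $r$, the function $\phi$ is concave in $r^2$.

Put $r'=r-c_1(r\wedge1)$ and $\ell=\eps\tau(r\vee1)^{-2}$ with $\eps\le\eps_0$. As $r'\ge r/2$ and $\omega(r/2)\ge\omega(r)/4$,
$$\phi(\tau,r)-\phi(\tau,r')\ge\tfrac14c_1\delta(\tau,r).$$
Moreover, since $\delta\ge\log2$ for $r\ge1$,
$$|\partial_\tau\phi(\tau,r)|\le\frac{\alpha^{-1}\delta(\tau,r\wedge1)+(r-1)^+}\tau\le\frac{C(r\vee1)\delta(\tau,r)}\tau.$$
Thus replacing $\tau$ by $\tau-\ell\ge\tau/2$ increases $\phi(\tau,r')$ by at most $C\eps\delta(\tau,r)$. Fix $\eps$ so small that
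\begin{equation}\label{lyap}
\phi(\tau-\ell,r')\le\phi(\tau,r)-\tfrac18c_1\delta(\tau,r).
\end{equation}
With this $\ell$, the number $a$ in Lemma \ref{L3} is at most $C\max\{\omega/\tau,(\omega/\tau)^2\}$. Hence
\begin{equation}\label{cost}
\log(1+a)\le C\delta(\tau,r).
\end{equation}

(b) We prove (1) and (2) with $\phi$ in place of $\Phi$. By approximation we may take $f$ Lipschitz. Fix $t$, and define, for (1) and (2) respectively,
$$F(s,x,y)=\log P_{s,t}f(x)-\tfrac1p\log P_{s,t}f^p(y),$$
$$F(s,x,y)=P_{s,t}\log f(x)-\log P_{s,t}f(y).$$
In both cases $F$ is bounded. By Jensen's inequality and \eqref{flow}, $F\le C_f|x-y|$. For a constant $B>0$ to be chosen, let
$$\Theta=\sup_{s<t,\ x,y}\{F(s,x,y)-B\phi(t-s,|x-y|)\}<\infty.$$
Let $x\ne y$ and $s'=s+\ell$. Apply Lemma \ref{L3}, and use the definition of $\Theta$ at $(s',X,Y')$.

In case (1), with $q=p/(p-1)$, H\"older's inequality gives
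\begin{align*}
P_{s,t}f(x)=\E P_{s',t}f(X)&\le\e^{\Theta+B\phi(\tau-\ell,r')}\,\E\big[(P_{s',t}f^p(Y))^{1/p}R_Y\big]\\
&\le\e^{\Theta+B\phi(\tau-\ell,r')}(1+a)^{q-1}(P_{s,t}f^p(y))^{1/p}.
\end{align*}
In case (2), the concavity of $\phi$ in $r^2$ and the entropy inequality give
\begin{align*}
P_{s,t}\log f(x)&\le\Theta+B\phi(\tau-\ell,r')+\E[R_Y\log P_{s',t}f(Y)]\\
&\le\Theta+B\phi(\tau-\ell,r')+\log P_{s,t}f(y)+\E[R_Y\log R_Y],
\end{align*}
and $\E[R_Y\log R_Y]\le\log\E R_Y^2\le\log(1+a)$.

By \eqref{lyap} and \eqref{cost}, for a large $B$ independent of $f$ we have in both cases
$$F(s,x,y)-B\phi(\tau,r)\le\Theta-\delta(\tau,r).$$
Along a maximizing sequence, therefore, $\delta(\tau,r)\to0$ and so $r\to0$. Since $F\le C_fr$, it follows that $\Theta\le0$.

In view of \eqref{phi}, assertions (1) and (2) are now proved for $\lambda\ge1$. For $\lambda\le1$ it remains to obtain the exponent $C\lambda^2$.

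(c) Consider (1) with $\lambda\le1$. By Jensen's inequality we may assume $p\le2$. Along the segment from $x$ to $y$, use \eqref{grad} and then (b), each with the exponent $\sqrt p$. This gives
$$|P_{s,t}g(x)-P_{s,t}g(y)|\le C\lambda(P_{s,t}|g|^p(y))^{1/p},\qquad g\in\B_b.$$
Let $\mu$ be the law of $X^y_{s,t}$. By duality, the law of $X^x_{s,t}$ has a density $R$ w.r.t.\ $\mu$ with $\|R-1\|_{L^q(\mu)}\le C\lambda$, where $q=p/(p-1)\ge2$. Since
$$R^q\le1+q(R-1)+C(|R-1|^2+|R-1|^q),$$
we get $\mu(R^q)\le1+C\lambda^2$. H\"older's inequality completes the proof of (1).

(d) Consider (2) with $\lambda\le1$. Let $s'=(s+t)/2$ and $P=P_{s,s'}$. Put
$$v=P_{s',t}\log f,\qquad w=\log P_{s',t}f\ge v,$$
and normalize $f$ so that $P\e^w(y)=1$. We must show that $Pv(x)\le C\lambda^2$.

Let $X=X^x_{s,s'}$ and $Y=X^y_{s,s'}$. By (b) and \eqref{phi}, there is a constant $B_1$ with
$$v(X)\le w(Y)+B_1+B_1\tau^{-2/\alpha}|X-Y|^2.$$
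Choose $k>0$ with $(\e^{k/2}-1)^2=2B_1$, and set $g=\exp[\frac12(w\wedge(k+B_1))]$. Then
$$v\le2(g-1)+(v-k-B_1)^+,$$
so \eqref{flow} yields
$$Pv(x)\le2P(g-1)(x)+P(w-k)^+(y)+C\lambda^2.$$

Put $H=P(g-1)^2$. As $g\le C$, \eqref{grad} with $p=2$ gives
$$|\nabla Pg|+|\nabla H|\le C\tau^{-1/\alpha}\sqrt H.$$
Hence $\sqrt H\le\sqrt{H(y)}+C\lambda$ on the segment from $x$ to $y$, and
$$2Pg(x)-2Pg(y)\le C\lambda\big(\sqrt{H(y)}+\lambda\big)\le\tfrac12H(y)+C\lambda^2.$$
Next, $2(g-1)=g^2-1-(g-1)^2$. By the choice of $k$,
$$(w-k)^+\le\e^w-g^2+\tfrac12(g-1)^2.$$
Combining these relations, $Pv(x)\le P(\e^w-1)(y)+C\lambda^2=C\lambda^2$.

(e) For (3), condition on the large jumps as in \eqref{cond}. Apply (b) to the first factor, whose time interval has length $\upsilon\tau$. Apply Jensen's inequality to the other factors and to the final expectation. This gives the log-Harnack inequality with the constant $B\,\E\phi(\upsilon\tau,r)$. Now $\E\upsilon^{-1/2}\le C$, and
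$$\log(1+z/\upsilon)\le2\upsilon^{-1/2}\log(1+\sqrt z),\qquad z\ge0.$$
Therefore
$$\E\phi(\upsilon\tau,r)\le C\int_0^r\frac{\log(1+\sqrt{\omega(z)/\tau})}{z\wedge1}\d z\le C\big\{\Phi+(\lambda\wedge1)^{\alpha/2}\big\}.\qedhere$$
\end{proof}

Condition (H$^+$) cannot be replaced by (H), because the transition probabilities of a stable subordinator are not equivalent. We next show that each of the three regimes of $\Phi$ occurs. A term of the shape $r\log r$ also appears for Markov chains in \cite{DLZ}.

Write $\Ent(\cdot|\cdot)$ for the relative entropy. The exponents in Theorem \ref{T3}(1) and (2) are both upper bounds for the relative entropy of the two transition probabilities, so it suffices to bound the latter from below.

\begin{prp}\label{P2}
Let $L$ be the symmetric pure jump process on $\R$ with $\nu=\sum_{j\ge1}2^{j\alpha}(\delta_{2^{-j}}+\delta_{-2^{-j}})$. Let $H(t,r)$ be the relative entropy of $r+L_t$ w.r.t.\ $L_t$. Then $H(t,r)\ge c\Phi(t,r)$ in each of the following cases:
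\begin{itemize}
\item[{\rm(1)}] $r\le t^{1/\alpha}$;
\item[{\rm(2)}] $t=1$ and $r$ is large;
\item[{\rm(3)}] $r=1/3$ and $t$ is small.
\end{itemize}
\end{prp}

\begin{proof}
(1) Here $\psi(\xi)\le C|\xi|^\alpha$. Testing with $\e^{\i\xi\cdot}$ for $\xi=t^{-1/\alpha}$ shows that the total variation distance is at least $crt^{-1/\alpha}$. Now apply Pinsker's inequality.

For the other cases we use, for Borel sets $E$,
$$H(t,r)\ge-\P(r+L_t\in E)\log\P(L_t\in E)-\log2.$$

(2) Take $E=[r/2,\infty)$. Since the jumps are bounded, $\P(L_1\in E)\le\e^{-cr\log r}$ by \cite[Theorem 26.1]{Sa}.

(3) Let $J=\lfloor\frac1{2\alpha}\log_2\frac1t\rfloor$ and $E=\{y:|y-\frac13|\le2^{-J/2}\}$. Write $L_t=L'+L''$, where $L'$ collects the jumps with $j\le J$. Their number is Poisson with mean at most $C\sqrt t$. Also $\E\e^{\pm2^JL''}\le C$, so
$$\P(|L''|>2^{-J/2})\le C\exp[-2^{J/2}].$$
In particular $\P(\frac13+L_t\in E)\to1$ as $t\to0$.

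If $|L'-\frac13|\le2^{1-J/2}$, then $\operatorname{dist}(2^iL',\mathbb Z)\ge\frac14$ for all integers $0\le i\le J/2-5$. On the other hand, $\sum_{i\ge0}\operatorname{dist}(2^{i-j},\mathbb Z)\le1$ for each $j$. So $L'$ must contain at least $J/8-2$ jumps. Hence, for small $t$,
$$\P(L_t\in E)\le C\exp[-2^{J/2}]+(C\sqrt t)^{J/8-2}\le\e^{-c\log^2t}.\qedhere$$
\end{proof}

For linear equations much weaker noise suffices, and there is an exact criterion. The half-space condition below holds for the everywhere positive L\'evy densities of \cite[Theorem 4.1]{W}, and for every symmetric $\nu$ not carried by a hyperplane.

\begin{thm}\label{T4}
Let the equation be linear, with every $\sigma_t$ invertible. Suppose that $L$ has no Gaussian part and that $\nu(\{\<z,\theta\>>0\})>0$ for all $\theta\ne0$. The following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $\e^{-\Psi_{s,t}}\in L^1(\R^d)$ for all $s<t$.
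\item[{\rm(ii)}] There is $p>1$ such that, for all $s<t$ and $x,y$, the inequality $(P_{s,t}f(x))^p\le CP_{s,t}f^p(y)$ holds for all $f$ with some $C=C(s,t,x,y)<\infty$.
\item[{\rm(iii)}] For all $p>1$ and $s<t$ there is $C$, depending also on $s,t,A,\sigma$, such that for all $x,y,f$,
$$(P_{s,t}f(x))^p\le P_{s,t}f^p(y)\,\e^{C\Lambda(x-y)},\qquad\Lambda(h):=1+|h|\log(2+|h|).$$
\end{itemize}
\end{thm}

\begin{proof}
Clearly (iii) implies (ii). Let $Y=Y_{s,t}$.

Assume (ii) and take $x=0$. For each constant, the set of $y$ for which the inequality holds for all continuous $f\ge0$ is closed. So one constant works on a set of $y$ of positive Lebesgue measure. Integrating over this set gives $\E f(Y)\le C\|f\|_{L^p(\d x)}$. Thus $Y$ has a density in $L^{p/(p-1)}$. By the Hausdorff--Young inequality, $\e^{-\Psi_{s,t}}\in L^n$ for any integer $n\ge p\vee2$. Applying this on $n$ subintervals and using H\"older's inequality, we obtain (i).

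Assume (i). The vector $Y$ is infinitely divisible, and its L\'evy measure $\nu_1$ is the image of $\d u\,\nu(\d z)$ under $(u,z)\mapsto T_{u,t}\sigma_uz$. It again charges every half-space $\{\<z,\theta\>>0\}$. The measure $\nu_2=\frac14(1\wedge|z|^2)\nu_1$ is finite and has the same support. For $\eps>0$, write $Y$ in law as an independent sum
$$Y=U+J_1+J_2+J_3+W.$$
Here each $J_i$ is compound Poisson with L\'evy measure $\nu_2$, and $U$ has L\'evy measure $1_{\{|z|\le\eps\}}(\nu_1-3\nu_2)$. This measure differs from $\nu_1$ by a finite measure. So by (i), $U$ has a bounded continuous density $u$.

(a) The support $S$ of $J_1$ is the closed semigroup generated by $\operatorname{supp}\nu_1$ and $0$. The convex cone generated by $\operatorname{supp}\nu_1$ is $\R^d$. So for $z\in\operatorname{supp}\nu_1$ we may write $-z=\sum a_iz_i$ with $a_i\ge0$ and $z_i\in\operatorname{supp}\nu_1$. By Dirichlet's theorem, for suitable $k\ge1$ all $ka_i$ are arbitrarily close to integers $n_i\ge0$. Then $(k-1)z+\sum n_iz_i$ is close to $-z$. Thus $S$ is a closed subgroup.

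If $S\ne\R^d$, some $\xi\ne0$ satisfies $\<\xi,S\>\subset2\pi\mathbb Z$. Then $\Re\Psi_{s,t}(k\xi)=0$ for all integers $k$, contradicting the Riemann--Lebesgue lemma. Hence $S=\R^d$, and $U+J_1$ has a continuous, strictly positive density.

(b) By compactness of the sphere there are $c_2,R_0>0$ such that
$$\nu_2(\{|z|\le R_0,\ \<z,\theta\>\ge c_2\})\ge c_2,\qquad|\theta|=1.$$
From distance larger than $R=R_0^2/c_2$, such a jump directed at a point $y$ reduces the distance to $y$ by at least $c_2/2$. At most $\lceil2|y|/c_2\rceil$ such jumps lead from $0$ into the ball of radius $R$ about $y$. Since the number of jumps in $J_2$ is Poisson,
$$\P(|J_2-y|\le R)\ge\e^{-C_0\Lambda(y)},$$
where $C_0$ does not depend on $\eps$. By (a), the density $\varrho$ of $U+J_1+J_2$ satisfies $\varrho\ge c_\eps\e^{-C_0\Lambda}$.

(c) Let $p_1=\sqrt p$ and $q=p_1/(p_1-1)$. By \cite[Theorem 26.1]{Sa}, $\E\e^{\gamma|U|\log|U|}<\infty$ for $0<\gamma<1/\eps$. Also $\Lambda(y+h)\le C(\Lambda(y)+\Lambda(h))$. So for small enough $\eps$,
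$$\int u(y-h)^q\varrho(y)^{1-q}\d y\le C\,\E\e^{(q-1)C_0\Lambda(U+h)}\le\e^{C\Lambda(h)}.$$
By H\"older's inequality, for $g\ge0$,
$$\E g(U+h+J_3+W)\le\e^{C\Lambda(h)}(\E g^{p_1}(Y))^{1/p_1}.$$
Finally, tripling a finite Poisson intensity multiplies the law of the point process by a density with moments of all orders. Hence
$$\E g(Y+h)\le C\big(\E g^{p_1}(U+h+J_3+W)\big)^{1/p_1}.$$
Combine the last two inequalities, with $h=T_{s,t}(x-y)$ and $g=f(T_{s,t}y+\cdot)$. This gives (iii).
\end{proof}

\subsection{Applications}

We record the usual consequences for transition probabilities; see \cite[\S4.2]{W} for the general principles. Let $\mathbb W_2$ be the quadratic Wasserstein distance.

\begin{cor}
Assume {\rm(H$^+$)}. Then the measures $P_{s,t}(x,\cdot)$, $x\in\R^d$, are mutually equivalent. In particular, a time-homogeneous equation has at most one invariant probability measure. Under {\rm(A)}, for all probability measures $\mu_1,\mu_2$,
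$$\Ent(\mu_1P_{s,t}|\mu_2P_{s,t})\le C\tau^{-2/\alpha}\,\mathbb W_2(\mu_1,\mu_2)^2.$$
For additive noise and every $q>1$,
$$\int\Big(\frac{P_{s,t}(x,\d z)}{P_{s,t}(y,\d z)}\Big)^qP_{s,t}(y,\d z)\le\e^{C\Phi(\tau,r)}.$$
\end{cor}

\begin{proof}
By the variational formula for the entropy, Theorem \ref{T3}(2) and (3) bound $\Ent(P_{s,t}(x,\cdot)|P_{s,t}(y,\cdot))$. This gives the equivalence, and the uniqueness follows from Doob's theorem. The entropy-cost inequality follows from the joint convexity of $\Ent$ and from $\Phi\le2\lambda^2$. The last inequality is the dual form of Theorem \ref{T3}(1).
\end{proof}

\end{document}
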